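\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{{\bf Integrability by quadratures of stochastic differential equations: a complete criterion in dimension one}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which scalar SDEs with algebraic coefficients have a local weak solution in closed form, that is, a solution obtained from finitely many Brownian motions by It\^o integrations and elementary changes of variable. The criterion is an explicit condition on the complex singularities of the drift. It is met by equations that cannot be integrated in terms of their own noise. In particular we give one explicit formula, involving five Brownian motions, for the CIR, Bessel and Jacobi processes with arbitrary parameters. We also obtain an obstruction valid in every dimension. It shows that the double-well equation, the Wright--Fisher equation with selection and the stochastic Lorenz system have no such formula, however many auxiliary variables and noises are used.
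\end{abstract}

\section{Introduction}

The classical theory of explicit integration of differential equations has two halves. Lie showed how to produce a formula from a symmetry, and Liouville showed how to prove that no formula exists. For stochastic differential equations (SDEs) the first half has been developed at length. The second half, to our knowledge, is missing as soon as one is allowed to change the driving noise.

The basic example is the Cox--Ingersoll--Ross (CIR) equation
\begin{equation}\label{cir}
dX_t=(\delta+\beta X_t)\,dt+2\sqrt{X_t}\,dW'_t .
\end{equation}
For $\delta=1$ a change of variable makes it linear. For $\delta=2,3,\dots$ it is solved by the squared norm of a $\delta$-dimensional Ornstein--Uhlenbeck process (see \cite[Chapter XI]{RY} for $\beta=0$), so additional variables and noises do help. One would like to know whether they help for other values of $\delta$, and for which other equations.\\

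Earlier work follows two lines. The first represents the strong solution through the Lie algebra generated by the coefficients, assumed nilpotent or solvable (Yamato \cite{Ya}, Kunita \cite{Ku}, Krener and Lobry \cite{KL}). The second uses symmetries. Kozlov \cite{Ko} and Gaeta and Lunini \cite{GL} characterize in this way the scalar equations that a change of variable turns into one quadrature, and Rodr\'iguez \cite{Ro} applies the method to the CIR model. Formulas of these two kinds use only the noise $W'$ of the equation, and for \eqref{cir} this confines them to $\delta=1$ (Remark \ref{strong}).

De Vecchi, Morando and Ugolini \cite{DMU}, and the same authors with Albeverio \cite{ADMU}, also transform the noise. They prove that a solvable algebra of weak symmetries brings an SDE to triangular form, so that it can be reconstructed by quadratures. It is pointed out in \cite{DMU} that this condition is not necessary.\\

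We take the conclusion of the reduction theorem of \cite{ADMU} as a definition. An SDE is \emph{integrable by quadratures} if some weak solution is part of a system, of any dimension and with any number of Brownian motions, that is triangular in elementary coordinates. Our main result, Theorem \ref{main}, is a necessary and sufficient condition for a scalar SDE with algebraic coefficients to have this property. The condition can be checked by inspection of the drift.

The theorem has a positive and a negative side. On the positive side, every Pearson diffusion (affine drift and quadratic squared diffusion coefficient, see \cite{FS}) is integrable. Thus the integrality of $\delta$ in \eqref{cir} plays no role. Theorem \ref{pearson} gives the formula, and it also integrates the Heston model and Brownian motion on spheres. The idea is to confine the solution between two moving endpoints and to look for a first integral on the circle that doubly covers the interval between them.

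On the negative side, we must exclude all extensions of a given equation at once. We do so by sending the last quadrature to infinity. This is a classical device in Liouville's theory (see Rosenlicht \cite{Ros}), applied here to a second order generator. It gives an obstruction in every dimension (Theorem \ref{valuation}), which a local analysis sharpens to the exact criterion in dimension one.

As in \cite{ADMU}, the theory is local. Our formulas hold up to a stopping time, after which they must be restarted, and our impossibility results exclude even such local formulas. We do not allow changes of time or of measure, since they reduce every non-degenerate scalar diffusion to Brownian motion (see \cite{RY,DDMU}). We use the standard notion of weak solution, so identities in law that require a smaller filtration, such as those of \cite{MY}, are not covered.\\

Section \ref{s2} contains the definitions and the criterion. Section \ref{s3} gives the formula for Pearson diffusions, and Section \ref{s4} proves that the criterion is sufficient. The general obstruction is obtained in Section \ref{s5}, and necessity in Section \ref{s6}. Section \ref{s7} treats examples.

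\section{Integrability by quadratures}\label{s2}

Throughout, $W=(W^1,\dots,W^k)$ is a Brownian motion. Processes are continuous, are adapted to its filtration, start at deterministic points and are considered up to a strictly positive stopping time. An \emph{algebraic function} is a branch that is holomorphic at the relevant starting point. The dot product on $\C^k$ is bilinear, and $\N=\{0,1,\dots\}$.

\subsection{Towers of quadratures}

\begin{definition}\label{tower}
A $\C^N$-valued semimartingale $Y$ is a \emph{tower} if, for $j=1,\dots,N$,
\begin{equation}\label{step}
d\,y_j(Y^1,\dots,Y^j)=f_{j0}(Y^1,\dots,Y^{j-1})\,dt+\sum_{\alpha=1}^kf_{j\alpha}(Y^1,\dots,Y^{j-1})\,dW^\alpha .
\end{equation}
Here the $f_{j\alpha}$ are algebraic, $\partial y_j/\partial Y^j\neq0$ at $Y_0$, and $y_j=R_0+\sum_i\gamma_i\log R_i$, with $\gamma_i\in\C$, all $R_i$ algebraic, and $R_i(Y_0)\ne0$ for $i\ge1$. The tower is \emph{explicit} if each $y_j$ is $\log Y^j$ or has the form $Y^j-R(Y^1,\dots,Y^{j-1})$.
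\end{definition}

In the coordinates $y_1,\dots,y_N$ a tower is a triangular SDE in the sense of \cite{ADMU}. The class of components of explicit towers is closed under conjugation, algebraic functions, $\exp$, $\log$, and Lebesgue and It\^o integration. By variation of constants, any tower can be extended by the solution of a scalar linear equation $dz=(\alpha+z\alpha')\cdot dW+(\beta+z\beta')dt$ whose coefficients are algebraic in $Y$.

A tower solves a Stratonovich equation $dY=V_0\,dt+\sum_\alpha V_\alpha\circ dW^\alpha$ with algebraic vector fields. Each $V_\alpha y_j$, $0\le\alpha\le k$, is algebraic in $Y^1,\dots,Y^{j-1}$. We write
$$A=V_0+\tfrac12\sum_{\alpha\ge1}V_\alpha^2,\qquad \nabla f=(V_1f,\dots,V_kf).$$

\begin{definition}
The equation
\begin{equation}\label{sde}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW'_t,\qquad X_0=\xi_0\in\mathbb{R}^n,
\end{equation}
is \emph{integrable by quadratures} if, for some $k$, it has a real solution $(X,W')$ such that $W'$ is a Brownian motion in the filtration of $W$ and the components of $X$ belong to a tower.
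\end{definition}

\subsection{The criterion}

Let $n=1$ and $\sigma(\xi_0)>0$. In the Lamperti coordinate $x=\int d\xi/\sigma(\xi)$ the generator is
$$L=\tfrac12\partial_x^2+b(x)\partial_x,\qquad b=\mu/\sigma-\tfrac12\,d\sigma/d\xi .$$
If $b$ is constant, $X_t$ is a function of $W'_t+bt$. We set this trivial case aside.

\begin{theorem}\label{main}
Let $\mu$ and $\sigma$ be algebraic and let $b$ be non-constant. Equation \eqref{sde} is integrable by quadratures if and only if $b$ extends to a meromorphic function on $\C$ with the following two properties.
\begin{itemize}
\item[(C1)] Either $b$ is rational and $b=O(x)$ at infinity, or $b=R(e^{\kappa x})$, where $\kappa\in\C\setminus\{0\}$ and $R$ is a rational function that is finite at $\infty$ and has at most a simple pole at $0$.
\item[(C2)] Every pole $x_*$ of $b$ is simple. Moreover, either $b(x_*+v)+b(x_*-v)\equiv0$, or the residue at $x_*$ is a positive integer $m$ and $b(x_*+v)+b(x_*-v)=O(v^{2m})$.
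\end{itemize}
\end{theorem}

\subsection{First integrals}

Write the generator in any coordinate $u$ as $L=\frac12a\partial_u^2+\mu\partial_u$. Its Siegmund dual \cite{Si} is
$$\hL=\tfrac12a\partial_u^2+(\tfrac12a_u-\mu)\partial_u=\tfrac12\partial_x^2-b\partial_x .$$
For functions of $(Y,u)$ put
$$Mf=Af-\hL f,\qquad \Lambda(f,g)=\nabla f\cdot\nabla g-af_ug_u ,$$
where $A$ and $\nabla$ act at fixed $u$. Then $M(fg)=fMg+gMf+\Lambda(f,g)$ and $M\psi(f)=\psi'(f)Mf+\frac12\psi''(f)\Lambda(f,f)$. In the next lemma $a>0$ and $\mu$ may also depend on $Y$.

\begin{lemma}\label{dual}
Let $y(Y,u)$ be smooth and real near $(Y_0,u_0)$, with $y_u\ne0$, $My=0$ and $\Lambda(y,y)=0$. The process $X$ defined by $y(Y_t,X_t)=y(Y_0,u_0)$ solves $dX=\mu\,dt+\sqrt a\,dW'$, where $dW'=-(\sqrt a\,y_u)^{-1}\nabla y\cdot dW$ defines a Brownian motion.
\end{lemma}
\begin{proof}
Write $X=X(Y)$. Differentiating the defining relation once gives $\nabla X=-\nabla y/y_u$, so $|\nabla X|^2=a$. Differentiating twice gives
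$$Ay+\nabla y_u\cdot\nabla X+y_uAX+\tfrac12ay_{uu}=0 .$$
Here $Ay=\hL y$ and $\nabla y_u\cdot\nabla X=-(ay_u^2)_u/2y_u=-\frac12a_uy_u-ay_{uu}$. Hence $AX=\mu$, and L\'evy's characterization completes the proof.
\end{proof}

\section{A closed formula for Pearson diffusions}\label{s3}

In this section $\mu(u)=\mu_0+\mu_1u$ and $a(u)=\eta\,a^0(u)$, where $a^0$ is a real polynomial of degree at most two with $a^0(u_0)>0$. The quantities $\eta>0$, $\mu_0$ and $\mu_1$ are constants or, more generally, real components of an explicit tower. We denote by $a_2$ the coefficient of $u^2$ in $a$. We use five new Brownian motions $W^+,W^-,W^1,W^2,W^3$, and write vectors in this order.

\begin{theorem}\label{pearson}
The equation $dX=\mu(X)dt+\sqrt{a(X)}\,dW'$, $X_0=u_0$, has the weak solution
\begin{equation}\label{formula}
X=D+\rho\left(H\cos\omega+\sqrt{1-H^2}\,\sin\omega\right),\qquad \omega=\theta+\arg p,\quad H=-\frac{\re(e^{i\theta}r)}{|p|},
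\end{equation}
where $D,\rho,p,r,\theta$ are the components of an explicit tower defined in \eqref{ends}, \eqref{pr} and \eqref{theta}. The noise $W'$ is a stochastic integral of the five new Brownian motions.
\end{theorem}
\begin{proof}
\emph{The moving interval.} Let $\chi'=\sqrt{a^0(\chi)}$, $\chi(0)=u_0$. Since $\chi''$ is affine in $\chi$, the function $\chi$ is a polynomial or a combination of exponentials. With constants $\ell_\pm$ to be chosen, put
\begin{equation}\label{ends}
dx_\pm=\sqrt\eta\,dW^\pm+\ell_\pm dt,\qquad \lambda_\pm=\chi(x_\pm),\qquad D=\frac{\lambda_++\lambda_-}2,\qquad \rho=\frac{\lambda_+-\lambda_-}2 .
\end{equation}
Let $s_\pm=\sqrt{a(\lambda_\pm)}$, $\tau_\pm=s_\pm/2\rho$ and $K=\tau_+^2+\tau_-^2-a_2$. We start from $D_0=u_0$, with $\rho_0>0$ so small that $K_0>0$.

Define $\varphi\in(0,\pi)$ by $u=D+\rho\cos\varphi$. Then $\varphi_u=-1/(\rho\sin\varphi)$ and
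$$\nabla\varphi=\left(\tau_+\cot\tfrac\varphi2,\ \tau_-\tan\tfrac\varphi2,\ 0,0,0\right),\qquad a(u)=s_+^2\cos^2\tfrac\varphi2+s_-^2\sin^2\tfrac\varphi2-a_2\rho^2\sin^2\varphi .$$
It follows that $\Lambda(\varphi,\varphi)=-K$. Applying $M$ to $u=D+\rho\cos\varphi$ gives
$$\mu(u)-\tfrac12a_u(u)=AD+(A\rho+\tfrac12\rho K)\cos\varphi-s_+\tau_+\cos^2\tfrac\varphi2+s_-\tau_-\sin^2\tfrac\varphi2-\rho\sin\varphi\,M\varphi .$$
So $\sin\varphi\,M\varphi$ is affine in $\cos\varphi$. Evaluating at $\cos\varphi=\pm1$ we find $M\varphi=\beta\cdot\nabla\varphi$, where $\beta=(\beta_+,\beta_-,0,0,0)$ and
$$s_\pm\beta_\pm=\ell_\pm\chi'(x_\pm)+\tfrac34a_u(\lambda_\pm)-\mu(\lambda_\pm)\pm\left(\tfrac12\rho K-s_\pm\tau_\pm\right).$$
We choose $\ell_\pm$ so that $\beta_\pm=0$ at time $0$.

\emph{A complex first integral.} The function $\zeta=e^{i\varphi}$ satisfies $\Lambda(\zeta,\zeta)=K\zeta^2$, $M\zeta=\beta\cdot\nabla\zeta+\frac12K\zeta$ and
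$$\nabla\zeta=\left(-\tau_+\zeta\,\frac{\zeta+1}{\zeta-1},\ \tau_-\zeta\,\frac{\zeta-1}{\zeta+1},\ 0,0,0\right).$$
Define $Q=Q_2\zeta^2+Q_1\zeta+Q_0$ by
$$Q=K\zeta^2+2\beta_+\tau_+\zeta(\zeta+1)-2\beta_-\tau_-\zeta(\zeta-1)+\beta_+^2(\zeta-1)^2+\beta_-^2(\zeta+1)^2 .$$
Fix $0<\varepsilon<\sqrt{K_0}$ and define the vector $\mathbf n=\mathbf n_1\zeta+\mathbf n_0$ by
$$\mathbf n=\left(-\beta_+(\zeta-1),\ -\beta_-(\zeta+1),\ i\,\frac{2Q_2\zeta+Q_1}{2\sqrt{Q_2}},\ \sqrt{\varepsilon^2+\frac{Q_1^2}{4Q_2}-Q_0},\ i\varepsilon\right).$$
Let $p$ and $r$ be the stochastic exponential and the It\^o integral given by
\begin{equation}\label{pr}
dp=p\left(\mathbf n_1\cdot dW-\tfrac12K\,dt\right),\quad p_0=1,\qquad dr=p\,\mathbf n_0\cdot dW,\quad r_0=0 .
\end{equation}
For $f=p\zeta+r$ we get $Mf=p(\beta+\mathbf n_1)\cdot\nabla\zeta=0$. The squares of the last three entries of $\mathbf n$ add up to $-Q$, so
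$$\Lambda(f,f)=p^2\left(K\zeta^2+2\nabla\zeta\cdot\mathbf n+\mathbf n\cdot\mathbf n\right)=0 .$$
The same two equations then hold for $\log f$ and for its conjugate.

\emph{A real first integral.} Let $y=\im\log f+\theta$, where
\begin{equation}\label{theta}
d\theta=q\cdot dW,\qquad\theta_0=0,\qquad q=(0,0,q_1,q_2,q_3)\in\mathbb{R}^5 .
\end{equation}
Then $My=0$. With $z=r/p$, the product $|\zeta+z|^2\Lambda(y,y)$ equals
\begin{equation}\label{trig}
\tfrac12\left(|\mathbf n|^2-K\right)-\beta_+\tau_+(1+\cos\varphi)+\beta_-\tau_-(1-\cos\varphi)+2q\cdot\im\left(\mathbf n\,\overline{(\zeta+z)}\right)+|q|^2|\zeta+z|^2 .
\end{equation}
This is a real trigonometric polynomial of degree one, so its vanishing amounts to three quadratic equations for $q$. At time $0$ it reduces to
$$\varepsilon^2+2\sqrt{K_0}\,q_1+|q|^2-2\varepsilon q_2\sin\varphi+2\varepsilon q_3\cos\varphi ,$$
and $q_1=\sqrt{K_0-\varepsilon^2}-\sqrt{K_0}$, $q_2=q_3=0$ is a non-degenerate solution. We take for $q$ the algebraic branch through this point that annihilates \eqref{trig}. It does not involve $\theta$, so \eqref{theta} is a quadrature.

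At time $0$ we have $y=\varphi$. By Lemma \ref{dual}, the equation $y=\pi/2$ defines a weak solution. It reads $\re(e^{i\theta}f)=0$, that is $\cos(\varphi+\omega)=H$, and this gives \eqref{formula}.
\end{proof}

\section{Sufficiency of the criterion}\label{s4}

We now assume (C1) and (C2), and denote by $x_0$ the starting point. As in Section \ref{s3}, we construct a first integral on a moving double cover. It will be the sum of $\varphi$ and a trigonometric polynomial of high degree.

\subsection{Quasi-invariant functions on a double cover}

Let $S$ be the set of poles about which $b$ is odd. If $S$ is empty, put $u=x$ or $u=e^{\kappa x}$, according to (C1). Otherwise $S$ is symmetric about each of its points. It is then a single point $x_1$ if $b$ is rational, and a progression $x_1+(i\pi/\kappa')\mathbb{Z}$ if $b$ is periodic. We put $u=(x-x_1)^2$ and $u=\cosh\kappa'(x-x_1)$ respectively.

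In all cases $u'(x_0)\neq0$, and $\hL$ has rational coefficients in $u$. The coefficient $a$ is a polynomial of degree at most two. The first order coefficient is $O(u)$ at infinity, and its only poles are the images of the poles of $b$ outside $S$. We call these finitely many points \emph{resonant}. At each of them $x$ is a local coordinate.

Following Chalykh and Veselov \cite{CV} (see also \cite{DG}), we call a function \emph{quasi-invariant} if, at each resonant point $x_*$ with residue $m$, it is holomorphic and its Taylor series in $x-x_*$ has no odd term of degree less than $2m$. Such functions form an algebra. By (C2) this algebra is stable under $\hL$, because $\frac12\partial_v^2-\frac mv\partial_v$ annihilates $v^{2m+1}$.

Since $b$ is real, conjugation of $x$ descends to the $u$-sphere. So some M\"obius function $\tilde u$ of $u$ is real and finite for real $x$ near $x_0$. For $x_-<x_0<x_+$ close to $x_0$, consider the double cover
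$$w^2=\frac{\tilde u-\tilde u(x_-)}{\tilde u(x_+)-\tilde u},\qquad \zeta=e^{i\varphi}=\frac{w-\overline{w}_\infty}{w-w_\infty},$$
where $w_\infty\notin\mathbb{R}$ is a point over $u=\infty$. The circle $|\zeta|=1$ covers $[x_-,x_+]$ and contains the two ramification points, which we call the \emph{folds}. The points $\zeta=\infty$ and $\zeta=0$ lie over $u=\infty$ and its conjugate, and $\hL$ does not increase the order of a pole there. A function is \emph{real} if it is real on the circle.

Let $\Q_d$ be the space of quasi-invariant Laurent polynomials in $\zeta$ with poles of order at most $d$ at $0$ and $\infty$. Let $\Q_d^+$ be the larger space in which simple poles at the folds are allowed. Fix a trigonometric polynomial $h>0$, of degree $l\ge1$, that vanishes to order at least $2m+1$ over each resonant point. Its multiples are quasi-invariant. Finally, fix $d\ge4l+2$.

Along the chain of pole divisors $0,\ (\infty),\ (\infty)+(0),\ 2(\infty)+(0),\dots$, the dimension of the space of quasi-invariant Laurent polynomials grows by at most one at each step. This gives a basis $g_0=1,g_1,\dots,g_J$ of $\Q_{d-1}$, of non-decreasing degrees $d_j$, with the following property.
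\begin{itemize}
\item[(F)] An element of $\Q_{d-1}$ whose poles are no worse than those of $g_j$ is a combination of $g_0,\dots,g_j$.
\end{itemize}
The functions $h\zeta^i$ show that all degrees from $l$ to $d-1$ occur. Hence
\begin{equation}\label{gaps}
d_J=d-1,\qquad d_j-d_{j-1}\le l,\qquad 2d_j\le d+d_{j-1}.
\end{equation}

At a fold we expand $f=\sum f_{(i)}v^i$, where $v^2=\pm(x_\pm-x)$. Adding a combination of $h$ and $h\zeta$ to $g_J$, we may assume that $(g_J)_{(1)}\ne0$ at both folds. We choose the initial values of $x_\pm$ generically. Then all these objects are algebraic functions of $u(x_\pm)$, and near the initial values each $(g_j)_{(1)}$ vanishes either identically or nowhere.

Now let $dx_\pm=n_\pm\cdot dW+\ell_\pm dt$, with constant unit vectors $n_\pm$ and constants $\ell_\pm$. If the coefficients of $f$ depend on a tower containing $x_\pm$, then near the corresponding fold
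\begin{align}
\nabla f&=\sum_i\nabla f_{(i)}v^i-f_x\,n_\pm,\label{fold1}\\
Mf&=\sum_iAf_{(i)}v^i+(b-\ell_\pm)f_x-\partial_x\sum_i(n_\pm\cdot\nabla f_{(i)})v^i .\label{fold2}
\end{align}
So $\nabla f$, $Mf$ and $\Lambda(f,g)$ have at most simple poles at the folds, the double pole of $\Lambda$ cancelling by \eqref{fold1}. Away from the folds these operations preserve regularity and quasi-invariance. At $0$ and $\infty$, the operators $\nabla$ and $M$ do not increase pole orders, $\Lambda$ at most adds them, and $\varphi$ counts as having order zero.

\subsection{The initial data}

\begin{lemma}\label{sos}
There is a quasi-invariant function $y^0$ with $dy^0/d\varphi>0$ such that $y^0-\varphi$ is a real trigonometric polynomial of degree exactly $d$. There is a vector $q^0$, whose entries are real and span $\Q_d^+$, such that $q^0\cdot q^0=(y^0_x)^2$.
\end{lemma}
\begin{proof}
Take $dy^0/d\varphi=hP$, where $P>0$ has degree $d-l$ and $hP$ has mean one. Let $T$ be a real trigonometric polynomial of degree one vanishing at the folds. The rational function $\varphi_x^2$ has double poles at the folds and no other poles. So $\varphi_x^2=G/T^2$, where $G>0$ has degree at most two.

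Let $(f_j)$ be a real basis of $\Q_d^+$. By interpolation, choose real trigonometric polynomials $\tilde f_j$ of degree at most $2l$ that are congruent modulo $h^2$ to $if_j$ inside the circle, and hence to $-if_j$ outside. They are quasi-invariant, and $\sum_j(f_j^2+\tilde f_j^2)=(h/T)^2G_1$ for a trigonometric polynomial $G_1$.

For small $\varepsilon>0$, the trigonometric polynomial $P^2G-\varepsilon^2G_1$ is positive, of degree at most $2(d-l+1)$. By the Fej\'er--Riesz theorem it equals $p_1^2+p_2^2$, with $p_1,p_2$ real of degree at most $d-l+1$. Take as entries of $q^0$ the functions $hp_1/T$, $hp_2/T$, $\varepsilon f_j$ and $\varepsilon\tilde f_j$.
\end{proof}

\subsection{Construction of the tower}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
Let $k$ be the number of entries of $q^0$. Define $n_\pm$ by requiring $q^0+y^0_xn_\pm$ to be regular at the corresponding fold. By Lemma \ref{sos} these are unit vectors. We start from a function $y$ with $y=y^0$ and $\nabla y=q^0$ at time $0$. We then remove the defects $\Lambda(y,y)$ and $My$ from the top degree downwards, without changing these initial data.

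\emph{The top degree.} Let $g$ be the monic multiple of $h\zeta^{d-l}$, and put
$$y=\hat y+2\re(Zg)+\sum_\alpha W^\alpha f_\alpha,\qquad dZ=Z(\gamma\cdot dW+\gamma_0\,dt).$$
Here $\hat y$ is quasi-invariant, $\hat y-\varphi$ is a real trigonometric polynomial of degree less than $d$, and the $f_\alpha\in\Q_{d-1}$ are real. These functions, as well as $\gamma$ and $\gamma_0$, depend on the tower only through $x_\pm$.

Choose $\hat y$ and $Z_0\ne0$ so that $y=y^0$ at time $0$. The coefficient of $\zeta^d$ in $\nabla y$ is $Z(\gamma+\gamma_1)$, with $\gamma_1$ a function of $x_\pm$. Let $\gamma+\gamma_1$ be the constant vector for which this coefficient initially agrees with that of $q^0$. Then choose the $f_\alpha$ so that $\nabla y=q^0$ at time $0$.

The coefficient of $\zeta^{2d}$ in $\Lambda(y,y)$ is a constant times $Z^2$. It vanishes at time $0$, and hence always. Choose $\ell_\pm$ so that $My$ has no pole at the folds at time $0$, which is possible by \eqref{fold2} since $y^0_{(1)}\neq0$. Choose $\gamma_0$ to cancel the coefficient of $\zeta^d$ in $My$. Since $y$ is real, we obtain $\Lambda(y,y)\in\Q^+_{2d-1}$ and $My\in\Q^+_{d-1}$.

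\emph{The intermediate degrees.} We proceed for $j=J,\dots,1$. At the beginning of step $j$ we have $\Lambda(y,y)\in\Q^+_{d+d_j}$. If $j<J$, we also have $My=2\re U$ with $U$ a combination of $g_0,\dots,g_j$. We replace $y$ by
$$\tilde y=y+2\re(zg_j),\qquad dz=(\alpha+z\alpha')\cdot dW+(\beta+z\beta')\,dt,\qquad z_0=0,$$
where $\alpha,\alpha',\beta,\beta'$ are algebraic functions of the earlier variables. With $q=\nabla y$, and using \eqref{gaps} for the term quadratic in the correction,
\begin{align*}
\Lambda(\tilde y,\tilde y)&\equiv\Lambda(y,y)+4\re\left[g_j\,q\cdot\alpha+z\left(\Lambda(y,g_j)+g_j\,q\cdot\alpha'\right)\right]\pmod{\Q^+_{d+d_{j-1}}},\\
M\tilde y&=My+2\re\left[\alpha\cdot\nabla g_j+\beta g_j+z\left(Mg_j+\alpha'\cdot\nabla g_j+\beta'g_j\right)\right].
\end{align*}
Near the starting point the map $\alpha\mapsto q\cdot\alpha$ is onto $\Q_d^+$. By \eqref{fold1}, the residues of $q\cdot\alpha$ at the folds are non-zero multiples of $n_\pm\cdot\alpha$. Using the functions $h\zeta^i$, we can therefore prescribe independently the two numbers $n_\pm\cdot\alpha$ and the first $l$ Laurent coefficients of $q\cdot\alpha$ at each of $0$ and $\infty$, counted from order $d$. We fix an algebraic linear right inverse for these data.

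We choose $\alpha'$ so that the first $l$ coefficients of $q\cdot\alpha'$ at both points are those of $-\Lambda(y,g_j)/g_j$, and so that $Mg_j+\alpha'\cdot\nabla g_j$ is regular at the folds. By \eqref{fold1} and \eqref{fold2}, the last requirement determines $n_\pm\cdot\alpha'$ if $(g_j)_{(1)}\ne0$, and is automatic if $(g_j)_{(1)}\equiv0$. By (F), the function $Mg_j+\alpha'\cdot\nabla g_j$ is then a combination of $g_0,\dots,g_j$. We choose $\beta'$ to cancel its $g_j$-component.

At one of the points $0,\infty$ the function $g_j$ has a pole of order exactly $d_j$. There we give $q\cdot\alpha$ the first $l$ coefficients of $-\Lambda(y,y)/2g_j$, and at the other point we set the first $l$ coefficients to zero. If $j<J$ we put $n_\pm\cdot\alpha=0$, so that $\alpha\cdot\nabla g_j=0$. If $j=J$ we choose $n_\pm\cdot\alpha$ so that $U=\frac12My+\alpha\cdot\nabla g_J$ is regular at the folds, and thus lies in $\Q_{d-1}$. In both cases we choose $\beta$ to cancel the $g_j$-component of $U$.

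By \eqref{gaps}, we now have $\Lambda(\tilde y,\tilde y)\in\Q^+_{d+d_{j-1}}$, and $M\tilde y$ is twice the real part of a combination of $g_0,\dots,g_{j-1}$. All the data prescribed for $\alpha$ vanish at time $0$. So $\tilde y=y^0$ and $\nabla\tilde y=q^0$ at time $0$, and the induction continues.

\emph{The constant term.} After the last step $\Lambda(y,y)\in\Q_d^+$, and $My$ does not depend on $\zeta$. Since $\Lambda(y,y)=0$ at time $0$, the implicit function theorem gives a real algebraic solution $\alpha$ of
$$\Lambda(y,y)+2q\cdot\alpha+|\alpha|^2=0 .$$
Let $d\theta=\alpha\cdot dW-My\,dt$. Then $y+\theta$ satisfies the hypotheses of Lemma \ref{dual} on either sheet over $x_0$.

The equation $y+\theta=\text{const}$ has the form $-i\log\zeta+R_0(Y,\zeta)=\text{const}$, so it adjoins $\zeta$ to the tower. Finally $u$ is algebraic in $\zeta$ and $Y$. The original variable $\xi$ is algebraic in $u$, because the non-constant function $b$ is algebraic in each of them.
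\end{proof}

\section{Invariant valuations}\label{s5}

In this section $n$ is arbitrary, $\mu$ and $\sigma$ are algebraic, and $\sigma(\xi_0)$ is invertible. The generator $L$ acts on the field $F$ generated over $\C$ by the coordinates and by the entries of $\mu$ and $\sigma$.

\begin{theorem}\label{valuation}
If \eqref{sde} is integrable by quadratures, there is a non-trivial discrete valuation $\nu$ of $F$, trivial on $\C$, such that $\nu(Lf)\ge\nu(f)$ for all $f\in F$.
\end{theorem}

To prove the theorem we first turn the tower into a differential field. Let $\mathcal O$ be the local ring of algebraic germs at $Y_0$. It is Noetherian and is a limit of \'etale algebras over $\C[Y]$. By It\^o's formula, the proper ideal of germs that vanish along the process is stable under $V_0,\dots,V_k$. In a Noetherian algebra over $\mathbb{Q}$, a derivation that preserves an ideal preserves the minimal primes over it \cite{Se}. Let $\mathfrak q$ be such a prime.

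In an algebraic closure of the fraction field of $\mathcal O/\mathfrak q$, let $K_j$ be the algebraic closure of $\C(Y^1,\dots,Y^j)$. The derivations $V_\alpha$ act on each of the fields $\C=K_0\subset\dots\subset K_N$.

The map $\iota(f)=f(X)$, from algebraic germs at $\xi_0$ to $\mathcal O/\mathfrak q$, satisfies $A\iota=\iota L$. Its kernel is a proper ideal, stable under $L$ and hence under the operators $f\mapsto L(\xi_if)-\xi_iLf-fL\xi_i$. Since $\sigma(\xi_0)$ is invertible, the kernel is stable under all partial derivatives, and so it is zero. We can thus take the \emph{least} $j$ for which there is a $\C$-embedding
$$\iota:F\to K_j,\qquad A\iota=\iota L .$$
Then $j\ge1$ and $Y^j$ is transcendental over $K=K_{j-1}$. We identify $F$ with its image.

Let $\mathcal Y$ be the smooth projective curve over $K$ whose function field is generated by $F$, $Y^j$ and the functions $R_i$ occurring in $y_j$. The differential $dy_j=dR_0+\sum\gamma_i\,dR_i/R_i$ on $\mathcal Y$ is non-zero, because $\partial y_j/\partial Y^j$ is a unit of $\mathcal O$.

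\begin{lemma}\label{pole}
The differential $dy_j$ has a pole. At each pole, the order of vanishing restricts to a valuation of $F$ as in Theorem \ref{valuation}.
\end{lemma}
\begin{proof}
We may assume that the $\gamma_i$ are linearly independent over $\mathbb{Q}$. If $dy_j$ had no pole, its residues would vanish, so $R_i\in K$ for $i\ge1$. Then $R_0\in K$ as well, and $dy_j=0$.

Let $\tau$ be a local parameter at a pole of order $e\geq1$. In $K((\tau))$ we have $V_\alpha=D_\alpha+(V_\alpha\tau)\partial_\tau$, where $D_\alpha$ acts on the coefficients. The Laurent series $D_\alpha y_j=D_\alpha R_0+\sum\gamma_iD_\alpha R_i/R_i$ has derivative $D_\alpha\partial_\tau y_j$, so its order is at least $1-e$. Since $V_\alpha y_j\in K$,
$$V_\alpha\tau=\frac{V_\alpha y_j-D_\alpha y_j}{\partial_\tau y_j}=O(\tau).$$
Hence the $V_\alpha$ do not lower orders, and they commute with evaluation at $\tau=0$. The same is true of $A$. If the order were trivial on $F$, evaluation would embed $F$ into $K_{j-1}$ compatibly with $A$ and $L$. This would contradict the choice of $j$.
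\end{proof}

Theorem \ref{valuation} follows from Lemma \ref{pole}.

\begin{remark}\label{strong}
Two derivations that annihilate $K_{i-1}$ and send $y_i$ into $K_{i-1}$ commute on $K_i$. So the $V_\alpha$ generate a solvable Lie algebra. If $W'=W$, the Stratonovich vector fields of \eqref{sde} must therefore do the same. For \eqref{cir} with $\delta\ne1$ they generate all the fields $x^{-i}\partial_x$ with $i\ge3$, and these span a non-solvable algebra. Auxiliary noise is thus indispensable in Theorem \ref{pearson}.
\end{remark}

\section{Necessity of the criterion}\label{s6}

We keep the notation of Section \ref{s5} and take $n=1$. Then $F$ is the function field of a compact Riemann surface $C$. The drift $b$ belongs to $F$, and $dx=d\xi/\sigma$ is a meromorphic differential on $C$. We call $p\in C$ an \emph{Euler point} if $L$, or equivalently $\hL$, does not lower orders at $p$. At such a point $dx$ has a pole. By Lemma \ref{pole}, Euler points exist, and every pole of $dy_j$ lies over one of them.

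\subsection{Local analysis}

In this subsection a prime denotes $\partial_x$.

\begin{lemma}\label{local}
Let $p\in C$ be a point that is not an Euler point.
\begin{itemize}
\item[(a)] If $dx$ is regular at $p$, then near $p$ the drift $b$ is a meromorphic function of $x$, which is holomorphic or satisfies (C2).
\item[(b)] If $dx$ has a pole at $p$, there is a Puiseux series $s$ of positive order at $p$, over some field $E\supset\C$, such that $(s')^2\in E[[s]]$ and $\hL s$ is a unit of $E[[s]]$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{A formal first integral.} Choose a point of $\mathcal Y$ over $p$, and expand in a root $\tau$ of a local parameter of $C$ at $p$. Elements of $F$ have coefficients in $\C$. Write $V_\alpha=D_\alpha+v_\alpha\partial_x$, where $D_\alpha$ acts on coefficients and therefore commutes with $\hL$. The identity $A=L$ on $F$ says that $\sum_{\alpha\ge1}v_\alpha^2=1$ and $v_0+\frac12\sum_{\alpha\ge1}V_\alpha v_\alpha=b$.

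The differential $dy_j$ is regular at our point. Let $s$ be its primitive without constant term, so that $V_\alpha s\in K$. Adjoin an indeterminate $c_0$ with $D_\alpha c_0=-V_\alpha s$, and let $E$ be the algebraic closure of $K(c_0)$. Every power $g$ of $c=c_0+s$ satisfies $D_\alpha g=-v_\alpha g'$. Substituting this relation gives
\begin{equation}\label{formal}
\sum_{\alpha\ge1}(D_\alpha c)^2=(s')^2,\qquad \Big(D_0+\tfrac12\sum_{\alpha\ge1}D_\alpha^2\Big)c^i=\hL c^i\quad(i\in\N).
\end{equation}

Let $r>0$ be the order of $s$. Let $\RR$ be the space of those $\Phi\in E[[\tau]]$ for which every $\hL^i\Phi$, $i\in\N$, is a constant plus terms of order at least $r$. It is closed in the $\tau$-adic topology, and it is stable under $\hL$ and the $D_\alpha$. By \eqref{formal} it contains $E[[s]]$. We shall use the derivation $\mathcal D=\sum_{\alpha\ge1}(D_\alpha c_0)D_\alpha$, which also preserves $\RR$.

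Since $p$ is not an Euler point, the leading part of $\hL$ lowers orders by some $w>0$. It multiplies a term of order $\gamma$ by $I(\gamma)$, where $I\ne0$ is a polynomial of degree at most two with $I(0)=0$. Hence:
\begin{itemize}
\item[(O)] If $\gamma>0$ is the order of an element of $\RR$, then $\gamma\ge r$. If moreover $I(\gamma)\ne0$, then $\gamma-w$ is also such an order.
\end{itemize}

Suppose that $I$ has degree one. By (O), $r=w$ and all orders lie in $r\N$, so $\RR=E[[s]]$. Then $\hL s$ is a unit, and $(s')^2=\hL s^2-2s\hL s$ lies in $E[[s]]$. The order of $(s')^2$ exceeds $2r-w=r$, so it is at least $2r$, and $dx=ds/s'$ has a pole. If instead $I$ has degree two, $dx$ is regular at $p$. This proves (b), and shows that in case (a) the degree of $I$ is two.

In case (a) we put $x(p)=0$ and measure exponents in powers of $x$. Then $w=2$, and $xb=m+\cdots$ has no negative exponents. With $\delta=2m+1$ we have $I(\gamma)=\frac12\gamma(\gamma-\delta)$.

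By (O), either $r=2$ or $r=\delta$. By \eqref{formal}, the series $2\mathcal Ds+\sum(D_\alpha c_0)^2=(s')^2-\sum(D_\alpha s)^2$ belongs to $\RR$ and has order $2r-2$. If $r<2$, this forces $r=1$. If $r=\delta>2$, all positive orders lie in $\delta+2\N$ by (O), so $\delta$ is an even integer. Three cases remain.

\emph{Case $r=\delta=1$.} All orders are integers, so $\RR=E[[s]]$. Then $(s')^2$ is a unit of $E[[s]]$, and hence $E[[s]]=E[[x]]$. It follows that $b=(\frac12s''-\hL s)/s'$ is holomorphic in $x$.

In the other two cases we may assume that $b$ is not an odd meromorphic function of $x$. Let $\varepsilon$ be the least exponent outside $2\N$ that occurs in $s/x^r$ or in $xb$, and write
$$s=c_1x^r(1+\dots+\lambda x^\varepsilon+\cdots),\qquad xb=m+\dots+\beta x^\varepsilon+\cdots,$$
where $\lambda\in E$ and $\beta\in\C$ are not both zero.

\emph{Case $r=2$.} The coefficient of $x^\varepsilon$ in the second equation of \eqref{formal}, with $i=1$, gives $I(2+\varepsilon)\lambda=2\beta$. The coefficients of $x^2$ and $x^{2+\varepsilon}$ in the first equation give
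$$\mathcal Dc_1=2c_1^2,\qquad \mathcal D\lambda=2(1+\varepsilon)c_1\lambda .$$
If $I(2+\varepsilon)\neq0$, then $\lambda\in\C$, so $\mathcal D\lambda=0$ and $\lambda=\beta=0$. This is excluded. Therefore $\delta=2+\varepsilon$, $\beta=0$ and $\mathcal D\lambda\ne0$.

After subtracting a polynomial in $s$, the series $\mathcal Ds$ has leading term $c_1(\mathcal D\lambda)x^\delta$. Since $s^i\mathcal Ds=\mathcal Ds^{i+1}/(i+1)$, the module $E[[s]]+E[[s]]\mathcal Ds$ is contained in $\RR$. It realizes every order in $2\N\cup(\delta+2\N)$, and by (O) there are no others. So it equals $\RR$. In particular $(\mathcal Ds)^2=\frac12\mathcal D^2s^2-s\mathcal D^2s$ lies in $\RR$, and $\RR$ is a ring.

Thus $2\delta$ is an order. Since $\delta$ is not even, it is an odd integer, and $m$ is a positive integer. The fraction field of $\RR$ is a field of Laurent series in an element of order one. It contains $(s')^2$, hence $s'$, and hence $x=\int ds/s'$. So it is $E((x))$, and $b$ is meromorphic in $x$. As $\beta=0$, the series $xb$ has no odd exponent up to and including $\varepsilon=2m-1$. This is (C2).

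\emph{Case $r=\delta\in\{4,6,\dots\}$.} We derive a contradiction. No element of $\RR$ contains a non-even exponent below $\delta+\varepsilon$, since applying $\hL$ would lower the least such exponent by two.

Consider the elements of $\RR$ of the form $\Phi=\text{const}\cdot x^\gamma(1+\dots+\lambda(\Phi)x^\varepsilon+\cdots)$, with $\gamma\in\delta+2\N$ and only even exponents before $x^\varepsilon$. If $\gamma>\delta$, then $\hL\Phi$ has the same form, of order $\gamma-2$, and
$$I(\gamma+\varepsilon)\lambda(\Phi)=I(\gamma)\lambda(\hL\Phi)+\gamma\beta .$$
By the previous paragraph, this also holds for $\gamma=\delta$, with the first term on the right omitted. Since $I(\gamma+\varepsilon)\ge I(\gamma)+\varepsilon\gamma/2$, induction gives $\lambda(\Phi)=\lambda_\gamma\beta$ with $0<\lambda_\gamma\le2/\varepsilon$. But $\lambda(s^i)=i\lambda$ for every $i\geq1$. Hence $\beta=\lambda=0$, a contradiction.
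\end{proof}

\subsection{The global structure of the drift}

\begin{proof}[Proof of Theorem \ref{main}, necessity]
The field $F_0=\C(b,\partial_xb)$ is stable under $\partial_x$. Let $C_0$ be its Riemann surface, which is covered by $C$. Below a pole of $dx$ the vector field $\partial_x$ vanishes. Below any other point, Lemma \ref{local}(a) shows that a local parameter of $C_0$ is a holomorphic function of $x$, so $\partial_x$ is regular there.

Thus $\partial_x$ is a holomorphic vector field on $C_0$ that vanishes below an Euler point. Consequently $C_0$ is a sphere with coordinate $u=x$ or $u=e^{\kappa x}$, and we may place this Euler point over $u=\infty$. So $b$ is a rational function of $u$. The Euler property says that $b=O(x)$ in the first case, and that $b$ is finite at $u=\infty$ in the second. Lemma \ref{local}(a) gives (C2).

It remains to examine $u=0$ in the second case. If $b$ has a pole there, Lemma \ref{local}(b) applies. Since $\partial_x=\kappa u\partial_u$, the series $s'$ has the same order as $s$, so it is $s$ times a unit of $E[[s]]$. Hence $b=(\frac12s''-\hL s)/s'$ has a simple pole as a series in $s$, and $F_0\subset E((s))$. In particular $u\in sE[[s]]$, so the pole of $b$ at $u=0$ is simple. This proves (C1).
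\end{proof}

\section{Examples}\label{s7}

\subsection{Scalar equations}

Theorems \ref{main} and \ref{pearson} decide the following standard cases.
\begin{enumerate}
\item The equation $dX=b(X)dt+dW'$ with polynomial $b$ is integrable if and only if $\deg b\le1$. In particular the double-well equation, with $b=x-x^3$, is not.
\item The Wright--Fisher equation $dX=(\alpha-\beta X+sX(1-X))dt+\sqrt{X(1-X)}\,dW'$ is integrable if and only if $s=0$. Indeed $b=\frac s2\sin x+O(1)$ as $\im x\to\pm\infty$.
\item For rational $\gamma$ and $\alpha\ne0$, the equation $dX=(\alpha+\beta X)dt+X^\gamma dW'$ is integrable if and only if $\gamma\in\{0,\frac12,1\}$. Indeed, for $\gamma\neq1$ the drift $b$ is a non-zero multiple of $x^{\gamma/(\gamma-1)}$ plus a combination of $x$ and $1/x$.
\item Let $H_j$ be a Hermite polynomial. The drift $b=-x+H_j'/H_j$ describes an Ornstein--Uhlenbeck process conditioned to avoid the zeros of $H_j$. It satisfies (C2) with $m=1$, because $H_j''=2xH_j'$ at each zero. So the equation is integrable, although for $j\ge2$ it is not of Pearson type.
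\end{enumerate}

\subsection{Systems}

In the Heston model the log-price is one more quadrature over the CIR process, so the model is integrable for all values of its parameters. Next, consider Brownian motion on a sphere in polar coordinates $\vartheta_1,\vartheta_2,\dots$. The processes $\cos\vartheta_i$ solve Pearson equations with orthogonal noises, run at the rates $\eta_i=\prod_{j<i}\sin^{-2}\vartheta_j$. Repeated use of Theorem \ref{pearson} therefore integrates this process by an explicit tower.

In the opposite direction we have the following result.

\begin{corollary}
Let $\sigma$ be a constant invertible matrix. Equation \eqref{sde} is not integrable by quadratures in either of the following cases.
\begin{itemize}
\item[(a)] The drift $\mu$ is polynomial of degree $d\ge2$, and its homogeneous part of degree $d$ has no zero in $\C^n\setminus\{0\}$. This includes the $\phi^4$ model on any finite lattice.
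\item[(b)] The drift is the Lorenz field $\mu=(s(\xi_2-\xi_1),\ \xi_1(r-\xi_3)-\xi_2,\ \xi_1\xi_2-\beta\xi_3)$, with $s\ne0$.
\end{itemize}
\end{corollary}
\begin{proof}
Suppose that $\nu$ is as in Theorem \ref{valuation}, and put $\nu_i=\nu(\xi_i)$. The form $\Gamma(f,g)=L(fg)-fLg-gLf$ satisfies $\nu(\Gamma(f,g))\ge\nu(f)+\nu(g)$. Since $\Gamma(\xi_i,\xi_i)$ is a non-zero constant, $\nu(\xi_i-c)=\nu_i\le0$ for every $c\in\C$.

If all $\nu_i$ were zero, the polynomials of positive valuation would form a proper ideal stable under the operators $\Gamma(\xi_i,\cdot)$, and hence under all partial derivatives. This ideal would be zero and $\nu$ would be trivial. So $\nu_*=\min_i\nu_i<0$. On the other hand, $\nu(\mu_i)=\nu(L\xi_i)\ge\nu_i$.

In case (a), divide $\xi$ by a coordinate of valuation $\nu_*$ and pass to the residue field. By the Nullstellensatz, the top part of $\mu$ does not vanish at the resulting non-zero vector. Hence $\nu(\mu_i)=d\nu_*<\nu_i$ for some $i$, a contradiction.

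In case (b), the inequalities $\nu(\mu_i)\ge\nu_i$ give $\nu_2\ge\nu_1$, $\nu_1+\nu_3\ge\nu_2$ and $\nu_1+\nu_2\ge\nu_3$. Adding the last two gives $\nu_1=0$, and then $\nu_2=\nu_3=0$. This is again a contradiction.
\end{proof}

\end{document}
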